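\documentclass[journal,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\TM}{\mathsf{M}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\df}{\operatorname{def}}
\allowdisplaybreaks

\begin{document}

\title{The Individual Secrecy Capacity Region of Broadcast Channels with Receiver Side Information Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a broadcast channel in which each of two receivers already knows the message meant for the other, and each message, taken alone, must be hidden from an eavesdropper. Chen, Koyluoglu and Sezgin gave an inner bound for this model by Marton's coding and left its capacity region open. We show that their bound is strictly suboptimal, and that no computable formula can replace it. Deciding whether a given rate pair is achievable, or is at least one bit away from every achievable pair, is as hard as the halting problem. This holds for discrete memoryless channels with rational transition probabilities and two noiseless legitimate receivers. On the positive side, we give an exact multi-letter characterization, and single-letter capacity regions for two classes in which the eavesdropper is stronger than one receiver. We also settle the open Gaussian case at every SNR. As a by-product, the capacity region of the three-receiver broadcast channel with degraded message sets, with no secrecy constraint, is not computable either.
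\end{abstract}

\section{Introduction}

\subsection{Background}

In the second phase of two-way relaying, a relay serves two users, each of whom holds the message that the other wants. This is the broadcast channel with receiver side information (BC-RSI). Without an eavesdropper, its capacity region is the union over $p(x)$ of the rectangles $R_i\le I(X;Y_i)$ \cite{KS}. With an eavesdropper, each message can act as a key for the other, provided that the messages are only required to be secret one at a time. This requirement is called {\em individual secrecy}.

Chen, Koyluoglu and Sezgin \cite{CKS} found the individual secrecy capacity region when the eavesdropper is stronger than both receivers, weaker than both, or deterministic. Their main result for general channels is an inner bound based on Marton's coding. They left two problems open. The first is the capacity region of a general channel. The second is the {\em mixed} case, in which the eavesdropper lies between the receivers. For Gaussian channels in the mixed case, their bounds meet in the limits of low and high SNR.

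\subsection{Contributions}

\begin{itemize}
\item An explicit channel with eight inputs shows that the Marton region of \cite{CKS} is not the capacity region (Proposition~\ref{prop:example}). An exact multi-letter characterization holds for every channel (Proposition~\ref{prop:multi}).
\item Our main result is that the capacity region is not computable, even to within a fixed number of bits (Theorem~\ref{thm:main}). In particular, it has no single-letter or finite-letter formula with computable cardinality bounds. The same uncomputability follows for three-receiver broadcast channels without secrecy (Corollary~\ref{cor:three}).
\item Single-letter capacity regions are obtained when the eavesdropper is less noisy than receiver 2, under either of two conditions (Theorems~\ref{thm:mixedA} and~\ref{thm:mixedB}). The first covers all degraded mixed channels. The second places no restriction on receiver 1.
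\item The Gaussian mixed case is solved for every power (Theorem~\ref{thm:gauss}).
\end{itemize}

\subsection{Related Work}

Mansour, Schaefer and Boche \cite{MSB} studied the same model with common messages, and treated the case in which both receivers are more capable than the eavesdropper. Variants with no side information and with one-sided side information appear in \cite{CKS2,TOA}.

Nair and Yazdanpanah \cite{NY} used a two-letter code on erasure channels to beat superposition coding for three receivers. Our first example is in the same spirit. Marton's bound for the ordinary broadcast channel was recently shown to be suboptimal \cite{HLL}. Such results refute one formula at a time.

Capacity is known to be uncomputable for channels with memory \cite{EP}, and exact solvability in network coding is undecidable \cite{Li1}. Agarwal \cite{Ag} asked whether approximating capacity can be uncomputable for memoryless networks. Theorem~\ref{thm:main} and Corollary~\ref{cor:three} answer this when the alphabets are part of the input. There is no conflict with Li's first-order characterizations \cite{Li2}, which are not algorithms.

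The source of hardness is the theorem on subgroup tests with which Bowen, Chapman, Lubotzky and Vidick refuted the Aldous--Lyons conjecture \cite{BCLV,BCV}. We use it as a black box. The work here is to build a memoryless channel on which every nearly optimal code gives rise to a nearly perfect solution of such a test.

\section{System model}\label{sec:model}

The channel $p(y_1,y_2,z|x)$ is memoryless, and its alphabets are finite except in Section~\ref{sec:gauss}. The messages $M_1,M_2$ are independent and uniform, and the encoder may randomize. Receiver $i$ estimates $M_i$ from $Y_i^n$ and the other message. As in the proofs of \cite{CKS}, a pair $(R_1,R_2)$ is {\em achievable} if there are codes of lengths $n\to\infty$ with vanishing error probabilities and
\[
\tfrac1nH(M_i)\to R_i,\qquad \tfrac1n I(M_i;Z^n)\to0,\qquad i=1,2.
\]
The set $\Cc$ of achievable pairs is closed. Logarithms are binary, and $[n]=\{1,\dots,n\}$.

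Put $W=(M_1,M_2)$. For $j\ne i$ we have $I(W;Z^n)\le I(M_j;Z^n)+H(M_i)$. Together with Fano's inequality, this gives
\begin{equation}\label{eq:basic}
I(W;Z^n)-o(n)\le nR_i\le I(W;Y_i^n)+o(n),\qquad i=1,2.
\end{equation}

The {\em Marton region} \cite[Theorem 11]{CKS} is contained in $\Cc$. It consists of the non-negative pairs such that, for $\{i,j\}=\{1,2\}$,
\begin{equation}\label{eq:marton}
R_i\le I(V_0,V_i;Y_i|U)-I(V_0,V_i;Z|U)+\min\{R_j,\ I(U;Y_i)+I(V_0;Z|U)\},
\end{equation}
for some chain $U\to V_0\to(V_1,V_2)\to X$ satisfying
\begin{gather}
I(V_1;V_2|V_0)+I(V_1,V_2;Z|V_0)\le I(V_1;Z|V_0)+I(V_2;Z|V_0),\label{eq:c1}\\
I(V_i;Y_i|V_0)\ge I(V_i;Z|V_0),\qquad I(V_0,V_i;Y_i|U)\ge I(V_0,V_i;Z|U).\label{eq:c2}
\end{gather}

A random set $T\subseteq[n]$ has {\em density} $\tau$ if it contains each index with probability $\tau$, independently of the other indices and of all other variables. We write $V_T=(V_j)_{j\in T}$. The following facts are standard.

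\begin{lemma}\label{lem:erasure}
The function $\tau\mapsto H(V_T|G,T)$ is concave. It is at least $\tau H(V^n|G)$, and at least $\tau\sum_jH(V_j|G,V_T,T)$.
\end{lemma}
\begin{IEEEproof}
Its derivative $\sum_jH(V_j|G,V_{T\setminus j},T\setminus j)$ is non-increasing in $\tau$. This gives concavity and the first bound. By the chain rule the function equals $\tau\sum_jH(V_j|G,V_{T\cap[j-1]},T\cap[j-1])$, which gives the second.
\end{IEEEproof}

We also use that a non-negative concave function $g$ on $[0,1]$ satisfies
\begin{equation}\label{eq:spread}
\max g\le g(p)/\min\{p,1-p\},\qquad 0<p<1.
\end{equation}

\section{An illustrative example}

Let $X=(a^0,a,b)$ consist of three bits, and let $Y_1=(a^0,a)$ and $Y_2=b$. The eavesdropper sees $(a^0,a)$ with probability $1/4$, only $a$ with probability $1/4$, and only $b$ with probability $1/2$. She knows which case has occurred.

\begin{proposition}\label{prop:example}
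For this channel $(2,1)\in\Cc$, whereas every pair in the Marton region satisfies $3R_1+R_2\le 13/2$.
\end{proposition}
\begin{IEEEproof}
Over two channel uses, choose the four bits seen by receiver 1 uniformly, and set $b_1=a_2$, $b_2=a_1$. The eavesdropper sees each $a_i$ with probability $3/4$ and each $a^0_i$ with probability $1/4$. Hence $I(X^2;Z^2)=2$, while $I(X^2;Y_1^2)=4$ and $I(X^2;Y_2^2)=2$. Proposition~\ref{prop:multi} below gives $(2,1)\in\Cc$.

Now take a pair in the Marton region and let $d=3-R_1-R_2$. The second term of the minimum in \eqref{eq:marton} gives
\[
\sum_{i=1}^2\big[H(Y_i|V_0,V_i)+I(V_i;Z|V_0)\big]\le d.
\]
Since $X=(Y_1,Y_2)$, condition \eqref{eq:c1} then implies $I(X;Z|V_0)\le d$. Therefore
\begin{align*}
R_1-R_2&\stackrel{(a)}{\le}H(Y_1|U)+H(Y_2|U)-2I(V_0;Z|U)\\
&\le H(Y_1|U)+H(Y_2|U)-2I(X;Z|U)+2d
\stackrel{(b)}{=}\tfrac12H(a^0|a,U)+2d\le\tfrac12+2d,
\end{align*}
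where $(a)$ adds \eqref{eq:marton} for $i=1$ to the last condition in \eqref{eq:c2} for $i=2$, and $(b)$ uses the definition of $Z$. Rearranging proves the claim.
\end{IEEEproof}

The gain comes from sending receiver 2 a {\em permutation in time} of bits sent to receiver 1. With more bits per letter, the transmitter has several permutations to choose. We will design an eavesdropper who makes the best choice an undecidable problem.

\section{Discrete Memoryless BC-RSI}

\subsection{A multi-letter characterization}

The following says that the region of \cite[Proposition 5]{CKS} becomes tight after blocking and prefixing the channel.

\begin{proposition}\label{prop:multi}
A non-negative pair belongs to $\Cc$ if and only if, for every $\epsilon>0$, there are $n$ and a finite-valued $W$, with $W\to X^n\to(Y_1^n,Y_2^n,Z^n)$, such that
\[
\tfrac1nI(W;Z^n)-\epsilon\le R_i\le\tfrac1nI(W;Y_i^n)+\epsilon,\qquad i=1,2.
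\]
\end{proposition}
\begin{IEEEproof}
The converse is \eqref{eq:basic}. For achievability, regard $W$ as one channel letter. Draw independent i.i.d.\ codewords $w^N(m_1,m_2)$, where $m_i$ takes $2^{NnR_i'}$ values and $R_i'=\max\{R_i-2\epsilon,0\}$. Each receiver knows one index and can decode the other.

Condition on the codebook. Given $M_1$, we may reveal just enough of $M_2$ for the eavesdropper to decode the rest. This shows that $I(M_2;Z^{nN}|M_1)\ge N\min\{nR_2',I(W;Z^n)\}-o(N)$. Also $I(M_1,M_2;Z^{nN})\le NI(W;Z^n)$. Subtracting gives $I(M_1;Z^{nN})\le3\epsilon nN+o(N)$, and the same holds for $M_2$. Choose a codebook by Markov's inequality, and let $\epsilon\to0$.
\end{IEEEproof}

\subsection{The capacity region is not computable}

\begin{theorem}\label{thm:main}
There is an algorithm that converts any Turing machine $\TM$ into a discrete memoryless BC-RSI with rational transition probabilities, input $X=(a,b)\in\{0,1\}^{k_1}\times\{0,1\}^{k_2}$, and outputs $Y_1=a$, $Y_2=b$, such that:
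\begin{enumerate}
\item if $\TM$ halts, then $(k_1,k_2)\in\Cc$;
\item if $\TM$ does not halt, then $R_1\le k_1-1$ for all $(R_1,R_2)\in\Cc$.
\end{enumerate}
\end{theorem}

Thus one cannot even decide whether individual secrecy comes at no cost in rate.

By a {\em finite-letter formula} we mean a description of the following kind: a pair is achievable if and only if some distribution of auxiliary variables and $\ell$ channel inputs satisfies a finite list of non-strict rational linear inequalities in rates and entropies. The list, the number $\ell$ and the auxiliary alphabet sizes may be any computable functions of the channel. Markov conditions and time sharing can be expressed in this way.

\begin{corollary}\label{cor:formula}
No algorithm approximates $\max_{\Cc}R_1$, or $\max_{\Cc}(R_1+R_2)$, to within a fixed additive constant for all channels. No finite-letter formula gives $\Cc$ for all channels.
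\end{corollary}
\begin{IEEEproof}
Placing $L$ copies of a channel in parallel multiplies $\Cc$, and hence the gap in Theorem~\ref{thm:main}, by $L$. This gives the first claim. In a finite-letter formula, the smallest slack of the inequalities at $(k_1,k_2)$ is a computable continuous function on a simplex, so its maximum is computable. The pair is not achievable exactly when this maximum is negative, which can be confirmed in finite time. The non-halting machines would then be recursively enumerable, which is false.
\end{IEEEproof}

Call a channel a {\em parity channel} if $X,Y_1,Y_2$ are as in Theorem~\ref{thm:main} and $Z=(\Gamma,\Gamma X)$. Here the {\em state} $\Gamma$ is a random matrix over $\mathbb F_2$, independent of $X$, with a finitely supported rational distribution. Write $X^n=(A,B)$, where $A=Y_1^n$ and $B=Y_2^n$. Note that $I(X^n;Z^n)=H(Z^n|\Gamma^n)$. Call $X^n$ a {\em coupling} if $A$ and $B$ are each uniform, and define
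\[
\Lambda=\inf_n\ \min_{\text{couplings }X^n}\ \tfrac1nI(X^n;Z^n).
\]

\begin{proposition}\label{prop:red}
From $\TM$ one can compute a parity channel with $k_1\ge k_2$ such that $\Lambda\le k_2$ if $\TM$ halts, and $\Lambda\ge k_2+1$ otherwise.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:red}, which relies on the stability result of Appendix~\ref{app:rigid}.
\end{IEEEproof}

The next lemma passes from couplings to arbitrary inputs.

\begin{lemma}\label{lem:lip}
For a parity channel and any finite-valued $G$ with $G\to X^n\to Z^n$,
\[
I(X^n;Z^n|G)\ge n\Lambda-d,\qquad d=\max\{nk_1-H(A|G),\ nk_2-H(B|G)\}.
\]
\end{lemma}
\begin{IEEEproof}
We use the soft-covering lemma \cite{HV}: for a random i.i.d.\ codebook of rate above the mutual information of a channel, the output due to a uniform codeword approaches the i.i.d.\ output law in expected total variation.

With a uniform input $t=(t_A,t_B)$, the channels $t\mapsto(G,A\oplus t_A)$ and $t\mapsto(G,B\oplus t_B)$ both have mutual information at most $d$. Take $N$ independent copies of $(G,X^n)$. Then there is a list of $2^{N(d+\epsilon)}$ shifts such that, after a uniformly chosen one is added, each of the two input strings is within $o(1)$ in total variation of being uniform and independent of $G^N$. Change the strings on an event of probability $o(1)$ to make this exact.

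The result is a coupling for every value of $G^N$. Its difference from the original input has entropy at most $N(d+\epsilon)+o(N)$. By linearity of the channel,
$Nn\Lambda\le NI(X^n;Z^n|G)+N(d+\epsilon)+o(N)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Use the channel of Proposition~\ref{prop:red}. If $\Lambda\le k_2\le k_1$, Proposition~\ref{prop:multi} with $W=X^n$ gives $(k_1,k_2)\in\Cc$. On the other hand, every achievable pair satisfies
\begin{align*}
nR_2+o(n)&\stackrel{(a)}{\ge}I(W;Z^n)\ge I(X^n;Z^n)-H(A|W)-H(B|W)\\
&\stackrel{(b)}{\ge}n\Lambda-[nk_1-I(W;A)]-[nk_2-I(W;B)]\\
&\stackrel{(a)}{\ge}n(\Lambda-k_1-k_2+R_1+R_2)-o(n),
\end{align*}
where $(a)$ is \eqref{eq:basic}, and $(b)$ is Lemma~\ref{lem:lip} with constant $G$ and the maximum bounded by the sum. Hence $R_1\le k_1+k_2-\Lambda$.
\end{IEEEproof}

\subsection{The capacity region when the eavesdropper is stronger than one receiver}

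Recall that $Z$ is {\em less noisy} than $Y_2$ if $I(V;Y_2)\le I(V;Z)$ whenever $V\to X\to(Y_2,Z)$. In that case the two sides of \eqref{eq:basic} for $i=2$ must agree up to $o(n)$. The converses below exploit this equality.

\begin{theorem}\label{thm:mixedA}
Suppose $Z$ is degraded with respect to $Y_1$ and less noisy than $Y_2$. Then $\Cc$ is the set of non-negative pairs with
\[
R_2\le I(V;Y_2),\qquad R_2\le R_1\le R_2+I(X;Y_1|U)-I(X;Z|U)
\]
for some $U\to V\to X$ such that $I(V;Y_2|U)=I(V;Z|U)$.
\end{theorem}

\begin{theorem}\label{thm:mixedB}
Suppose there is $\alpha\in(0,1)$ such that $I(V;Y_2)\le(1-\alpha)I(V;Z)$ whenever $V\to X\to(Y_2,Z)$. Let the channel to $Y_1$ be arbitrary. Then $\Cc$ is the set of non-negative pairs with
\[
R_2\le I(U;Y_2),\qquad R_2\le R_1\le I(V;Y_1|U)-I(V;Z|U)+\min\{R_2,I(U;Y_1)\}
\]
for some $U\to V\to X$.
\end{theorem}
\begin{IEEEproof}
Both theorems are proved in Appendix~\ref{app:mixed}.
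\end{IEEEproof}

The hypothesis of Theorem~\ref{thm:mixedB} holds, for instance, when $Y_2$ is obtained from $Z$ through a channel whose transition probabilities are all positive.

\subsection{Three-receiver broadcast channels without secrecy}

Consider a discrete memoryless broadcast channel with two degraded message sets, as in \cite{NY}. A message $M_0$ of rate $R_0$ goes to all three receivers, and a message of rate $R_1$ goes to the first two. There is no side information and no eavesdropper.

\begin{corollary}\label{cor:three}
No algorithm, given such a channel with rational transition probabilities and a rational $\mu\in[0,1]$, approximates the largest achievable $R_0+\mu R_1$ to within a fixed additive constant.
\end{corollary}
\begin{IEEEproof}
Take the channel of Proposition~\ref{prop:red}. Pad $b$ with bits that $Z$ ignores, so that $a$ and $b$ both have $k$ bits. This does not change $\Lambda$. Let $z=\E\operatorname{rank}\Gamma\le2k$, $\mu=1-1/(2k)$ and $r=4k^2$. Add an $r$-bit input $c$. The first two receivers see $(a,c)$ and $(b,c)$. The third sees $Z$, and also $c$ through an independent erasure channel that passes it with probability $\mu$. Put $\Omega=\mu(r+k)+z-\Lambda$.

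{\em Achievability:} Superposition coding \cite{EK} achieves all pairs with $R_0\le I(U;Y_3)$, $R_1\le I(X;Y_i|U)$ and $R_0+R_1\le I(X;Y_i)$ for $i=1,2$. Apply it to blocks of length $n$. Send a nearly optimal coupling plus an independent uniform shift, together with a uniform $c^n$, and let $U$ consist of the shift and $c^n$. Since $\mu r+z\le r$, this achieves $R_0=\mu r+z-\Lambda$ and $R_1=k$ in the limit. The weighted sum is $\Omega$.

{\em Converse:} Apply Lemma~\ref{lem:lip} with $G=(M_0,c^n)$, and let $d\le nk$ be as there. Fano's inequality and Lemma~\ref{lem:erasure} give
\begin{align*}
nR_0&\le n(\mu r+z)-\mu H(c^n|M_0)-(n\Lambda-d)+o(n),\\
nR_1&\le H(c^n|M_0)+nk-d+o(n).
\end{align*}
Thus $R_0+\mu R_1\le\Omega+(1-\mu)k=\Omega+1/2$. The two cases of Proposition~\ref{prop:red} are separated by at least $1/2$, and parallel copies enlarge this gap at will.
\end{IEEEproof}

\section{Gaussian BC-RSI}\label{sec:gauss}

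Let $Y_1,Y_2,Z$ equal $X$ plus Gaussian noises of variances $\sigma_1^2\le\sigma_2^2$ and $\sigma_e^2$, under an average power constraint $P$. Write $C(x)=\frac12\log(1+x)$. The cases $\sigma_e^2\le\sigma_1^2$ and $\sigma_e^2\ge\sigma_2^2$ are solved in \cite{CKS}. For the remaining case we use Costa's theorem \cite{Costa}: the entropy power of a random vector plus independent white Gaussian noise is concave in the noise variance. That theorem was applied to the model without side information in \cite{CKS2}.

\begin{theorem}\label{thm:gauss}
If $\sigma_1^2<\sigma_e^2<\sigma_2^2$, then $\Cc$ is the set of non-negative pairs such that, for some $\alpha\in[0,1]$,
\[
R_2\le C\Big(\frac{(1-\alpha)P}{\alpha P+\sigma_2^2}\Big),\qquad
R_2\le R_1\le R_2+C\Big(\frac{\alpha P}{\sigma_1^2}\Big)-C\Big(\frac{\alpha P}{\sigma_e^2}\Big).
\]
\end{theorem}
\begin{IEEEproof}
Achievability is \cite[Proposition 18]{CKS}. For the converse, \eqref{eq:basic} and degradedness give $R_2\le R_1$, and show that $\frac1nI(W;Z^n)$ and $\frac1nI(W;Y_2^n)$ both tend to $R_2$. With $N_t$ white Gaussian noise of variance $t$, define
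\[
\mathsf N(t)=\frac{2^{\frac2nh(X^n+N_t)}}{2\pi e},\qquad
\mathsf N_W(t)=\frac{2^{\frac2nh(X^n+N_t|W)}}{2\pi e}.
\]
Both lie in $[t,P+t]$. Pass to a subsequence along which they converge at the three noise variances, and use the same symbols for the limits. Then $\mathsf N=\rho\,\mathsf N_W$ at both $\sigma_e^2$ and $\sigma_2^2$, where $\rho=2^{2R_2}$.

Define $\alpha$ by $\mathsf N_W(\sigma_e^2)=\alpha P+\sigma_e^2$. The conditional entropy power inequality gives $\mathsf N_W(\sigma_2^2)\ge\alpha P+\sigma_2^2$. So $\rho\le(P+\sigma_2^2)/(\alpha P+\sigma_2^2)$, which is the bound on $R_2$.

The same inequality shows that the chord of $\mathsf N$ over $[\sigma_e^2,\sigma_2^2]$ has slope at least $\rho$. By concavity, so does the chord over $[\sigma_1^2,\sigma_e^2]$. Hence $\mathsf N(\sigma_1^2)\le\rho(\alpha P+\sigma_1^2)$. Degradedness gives $I(W;Y_1^n)-I(W;Z^n)\le I(X^n;Y_1^n)-I(X^n;Z^n)$, so
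\[
R_1-R_2\le\frac12\log\frac{\mathsf N(\sigma_1^2)\,\sigma_e^2}{\mathsf N(\sigma_e^2)\,\sigma_1^2}
\le C\Big(\frac{\alpha P}{\sigma_1^2}\Big)-C\Big(\frac{\alpha P}{\sigma_e^2}\Big).
\]
\end{IEEEproof}

\section{Conclusion}

The individual secrecy capacity region of the BC-RSI has an exact multi-letter description, but no algorithm can evaluate it for all channels. Single-letter answers are now known for the degraded channel in every order of the three outputs, and for the scalar Gaussian channel at every SNR.

Three questions remain. First, our alphabets grow with the Turing machine, and we do not know whether one fixed rational channel can have an uncomputable region. Second, the reduction does not cover joint secrecy. Third, we have not solved the mixed channels that are ordered only in the less noisy sense and satisfy the hypothesis of neither Theorem~\ref{thm:mixedA} nor Theorem~\ref{thm:mixedB}.

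\appendices

\section{Nearly optimal couplings are permutations}\label{app:rigid}

Suppose $B$ is obtained by permuting the coordinates of a uniform string $A$. Then a random half of $A$ and a random half of $B$ together reveal $3n/4$ bits. We show that no coupling of an essentially different kind reveals so little.

\begin{lemma}\label{lem:rigid}
There are absolute constants $C>0$ and $c\in(0,1]$ with the following property. Let $\delta>0$ and $n\ge1/\delta$. Let $A$ and $B$ each be uniform on $\{0,1\}^n$. Suppose that, for independent sets $S,T$ of density $1/2$,
\[
H(A_S,B_T|S,T)\le(3/4+\delta)n.
\]
Then there is a permutation $\Pi$ of $[n]$, which is a function of $(A,B)$, such that
\[
H\big(\Pi,\ (B_j\oplus A_{\Pi(j)})_{j\in[n]}\big)\le C\delta^cn.
\]
\end{lemma}

We use the robust Arrow theorem of Kalai and of Friedgut, Kalai and Naor \cite{Kalai,FKN}, \cite[Section 2.5]{OD}, in the following form. Let $F:\{0,1\}^n\to\{0,1\}$. Draw the triples $(x_i,y_i,z_i)$ independently and uniformly from the six non-constant binary triples. If $F(x)=F(y)=F(z)$ has probability at most $\epsilon$, then for some $i$, $F$ agrees with $x_i$, or with $1-x_i$, outside an $O(\epsilon)$ fraction of inputs. The implied constant is absolute.

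The conditioning in Step 1 is a form of wringing \cite{Ahl}, and Step 4 uses a conditionally independent copy, as in \cite{ZY}.

\begin{IEEEproof}
We may assume that $\delta$ is small, since otherwise the identity permutation works. Throughout, $\epsilon$ denotes a bound of the form $C\delta^c$, with absolute constants that may change at each occurrence. Put $\omega=(A,B)$. We will use the inequality
\begin{equation}\label{eq:common}
H(P)\le I(U;V)+H(P|U)+H(P|V).
\end{equation}

{\em Step 1: Conditioning on a few bits.} Let $S,T$ have densities $s,t$, and set
\[
g(s,t)=\tfrac1nH(A_S,B_T|S,T)-(s+t-st).
\]
This function is concave in each variable and non-negative at the four corners. Hence $0\le g\le4\delta$ by \eqref{eq:spread}. Take $s=1/6$ and $t=\sqrt\delta$. Lemma~\ref{lem:erasure} gives
$\frac1n\sum_jH(B_j|A_S,B_T,S,T)\le5/6+4\sqrt\delta$.
For each fixed value of $T$, the left side is at least $5/6-|T|/n$. Fix a value that minimizes the left side plus $2|T|/n$, and put $K=B_T$. Then
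\begin{equation}\label{eq:pin}
H(K)\le\epsilon n,\qquad \frac1n\sum_jH(B_j|A_S,K,S)\le\frac56+\epsilon .
\end{equation}

{\em Step 2: One of six cells determines each bit.} For a fixed set $S$, let
\[
\beta_j=(-1)^{B_j},\qquad u_j(S)=\E[\beta_j|A_S,K].
\]
Given $\omega$, draw $B'$ from the conditional law of $B$ given $(A_S,K)$. Then $B'$ is uniform, so
\[
\sum_jI(B_j';A_{S^c},K)\le I(B';A_{S^c},K)\le I(A_S,K;A_{S^c},K)\le2H(K).
\]
A random sign of mean $x$ has entropy $1-\phi(x)$, where $\phi(x)=\sum_{k\ge1}x^{2k}/(2k(2k-1)\ln2)$. The coefficients sum to one, so
\[
x^2/2\le\phi(x)\le x^2-x^2(1-x^2)/4.
\]
The conditional mean of $(-1)^{B_j'}$ given $(A_{S^c},K)$ equals that of $u_j(S)$. Consequently, for every $S$,
\begin{equation}\label{eq:orth}
\frac1n\sum_j\big\|\E[u_j(S)|A_{S^c},K]\big\|_2^2\le\epsilon .
\end{equation}

Assign each index independently and uniformly to one of six cells $Q_1,\dots,Q_6$. Choose $j$ uniformly, and write $\beta=\beta_j$ and $w_r=u_j(Q_r)$. Then $\E\beta w_r=\E w_r^2$. Also $\E\phi(w_r)\ge1/6-\epsilon$ by \eqref{eq:pin}, and $|\E w_rw_{r'}|\le\epsilon$ for $r\ne r'$ by \eqref{eq:orth}. Expanding the square gives
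\[
\E\Big(\beta-\sum_rw_r\Big)^2+\sum_r\E\big[w_r^2-\phi(w_r)\big]
=1-\sum_r\E\phi(w_r)+\sum_{r\ne r'}\E w_rw_{r'}\le\epsilon .
\]
The same expansion gives $\sum_r\E w_r^2\le1+\epsilon$.

Let a bar denote rounding to the nearest integer. Since $x^2(1-x^2)\ge\frac34(x-\bar x)^2$ on $[-1,1]$, we have $\E(w_r-\bar w_r)^2\le\epsilon$. Thus $\sum_r\bar w_r=\beta$ with probability at least $1-\epsilon$, and the expected number of nonzero $\bar w_r$ is at most $1+\epsilon$. So with probability at least $1-\epsilon$, exactly one of them is nonzero. Call its index $r^*$.

For $L\subseteq[6]$, let $Q_L=\bigcup_{r\in L}Q_r$. For fixed cells and fixed $j$,
\[
u_j(Q_L)-\sum_{r\in L}w_r=\E\Big[\beta-\sum_rw_r\,\Big|\,A_{Q_L},K\Big]+\sum_{r\notin L}\E[w_r|A_{Q_L},K].
\]
The right side has mean square at most $\epsilon$, by the preceding bound and \eqref{eq:orth}. Therefore, with probability at least $1-\epsilon$, there is an $r^*$ such that
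\begin{equation}\label{eq:cell}
\bar u_j(Q_L)=\beta_j\mathbf 1\{r^*\in L\}\quad\text{for all }L\subseteq[6].
\end{equation}

{\em Step 3: One coordinate determines each bit.} Fix $(\omega,j)$, and let $\epsilon_{\omega,j}$ be the conditional probability that \eqref{eq:cell} fails. Consider the Boolean function $F(S)=|\bar u_j(S)|$. Identify the six cells with the six non-constant binary triples. For $k=1,2,3$, let $S_k$ be the union of the cells whose $k$th bit is one. Under \eqref{eq:cell}, $(F(S_1),F(S_2),F(S_3))$ is the triple $r^*$, and so is not constant. By the robust Arrow theorem, $F$ is $O(\epsilon_{\omega,j})$-close to $\mathbf 1\{i\in S\}$ or to $\mathbf 1\{i\notin S\}$ for some $i$.

Each of the twenty sets $Q_L$ with $|L|=3$ is uniform. Under \eqref{eq:cell}, one of them contains $i$ and has $F(Q_L)=1$. So the second alternative forces $\epsilon_{\omega,j}$ to exceed a positive absolute constant, and then the first holds trivially. Set $\pi(j)=i$. We obtain a map $\pi:[n]\to[n]$, depending on $\omega$, such that for uniform $j$ and $S$ of density $1/2$,
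\begin{equation}\label{eq:dict}
\Pr\big\{\bar u_j(S)\ne\beta_j\mathbf 1\{\pi(j)\in S\}\big\}\le\epsilon .
\end{equation}

Let $P=\pi^{-1}(S)$. Fano's inequality in each coordinate, together with $H(K)\le\epsilon n$, gives the first of the bounds
\begin{equation}\label{eq:P}
H(P,B_P|A_S,S)\le\epsilon n,\qquad H(P|S)\le\epsilon n .
\end{equation}
For the second, apply the first to both $S$ and $S^c$. Then use \eqref{eq:common} and $I(A_S;A_{S^c}|S)=0$.

{\em Step 4: The map $\pi$ is nearly a bijection.} Let $S'$ agree with $S$ on the image of $\pi$ and be drawn afresh elsewhere. Given $(\omega,P)$, the sets $S$ and $S'$ are independent and identically distributed. With $N=(S,S',P)$, it follows that
\[
I(N;\omega)\le2I(S,P;\omega)\le2H(P|S)\le\epsilon n.
\]
So any substring of $A$, or of $B$, on positions determined by $N$ has conditional entropy given $N$ within $\epsilon n$ of its expected length. By \eqref{eq:common} and \eqref{eq:P},
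\[
n/2-\epsilon n\le H(B_P|N)\le I(A_S;A_{S'}|N)+\epsilon n\le\E|S\cap S'|+\epsilon n .
\]
But $\E|S\cap S'|=n/2-\frac14\E(n-|\pi([n])|)$. We can therefore make $\pi$ a permutation by changing at most $\epsilon n$ of its values on average. This preserves \eqref{eq:dict}, and hence \eqref{eq:P}.

{\em Step 5: Reducing the entropy of $\pi$.} Write the bound in \eqref{eq:P} as $H(P|S)\le\alpha^2n$, with $\delta\le\alpha^2\le\epsilon$. Let $v(\sigma)$ be the probability that $\pi$ lies in the Hamming ball of radius $\alpha n$ about a permutation $\sigma$.

If two permutations differ in more than $\alpha n$ places, their quotient has at most $n-\alpha n/2$ cycles. They then give the same preimage of $S$ with probability at most $2^{-\alpha n/2}$. Jensen's inequality over $S$ yields
\[
H(P|S)\ge\E\big[-\log(v(\pi)+2^{-\alpha n/2})\big]\ge\E\min\{-\log v(\pi),\ \alpha n/2\}-1 .
\]
Since $\alpha^2n\ge1$, the event $v(\pi)<2^{-\alpha n/2}$ has probability at most $4\alpha$.

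Choose a maximal disjoint family among the balls of radius $\alpha n$ that have probability at least $2^{-\alpha n/2}$. It has at most $2^{\alpha n/2}$ members. Let $\Pi$ be the center nearest to $\pi$. Then $H(\Pi)\le\epsilon n$. By maximality, $\Pi$ is within $2\alpha n$ of $\pi$ with probability at least $1-4\alpha$. So \eqref{eq:dict} and \eqref{eq:P} also hold for $\Pi$.

{\em Step 6: Recovering the bits.} Put $\tilde B_i=B_{\Pi^{-1}(i)}$. As a function of the density of $S$, the quantity $\frac1nH(\tilde B_S|A_S,S)$ is non-negative and concave, since $H(A_S|S)$ is linear. At density $1/2$ it is at most $\epsilon$, by \eqref{eq:P} and $H(\Pi)\le\epsilon n$. By \eqref{eq:spread}, it is at most $\tau^2$ at all densities, for some $0<\tau\le\epsilon$.

Take density $\tau$, and let $J=(S,A_S,\tilde B_S)$. Lemma~\ref{lem:erasure} gives $\sum_iH(A_i,\tilde B_i|J)\le(1+\tau)n$. Since $H(J|S)\le2\tau n$ and $H(\tilde B)\ge n-H(\Pi)$, both $\sum_iH(A_i|J)$ and $\sum_iH(\tilde B_i|J)$ are at least $(1-\epsilon)n$. Hence $\sum_iI(A_i;\tilde B_i|J)\ge(1-\epsilon)n$.

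Suppose two bits $x,y$ satisfy $I(x;y)\ge1-d$ with $d\le1/10$. The best guess of $y$ from $x$ errs with probability at most $d/2$. This guess is not constant, because $H(y)\ge1-d$. So $x\oplus y$ is constant except with probability $d/2$. Applying this for each $i$ and each value of $J$, with Markov's inequality, gives $\sum_iH(A_i\oplus\tilde B_i|J)\le\epsilon n$. Thus $H(A\oplus\tilde B)\le H(J|S)+\epsilon n\le\epsilon n$. Together with $H(\Pi)\le\epsilon n$, this proves the lemma.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:red}}\label{app:red}

\subsection{An undecidable problem about permutations}

\begin{theorem}[{\cite[Theorems 7.3 and 7.4, Corollary 7.5]{BCLV}, \cite{BCV}}]\label{thm:BCLV}
From $\TM$ one can compute a finite subset $K$ of a finitely generated free group, a function $D:2^K\to\{0,1\}$, and a rational $\gamma_0>0$, with the following property. For an action of the group on a finite set, say that a point $i$ is rejected if $D(\{w\in K:wi=i\})=1$. If $\TM$ halts, some action has no rejected point. Otherwise, every action has at least a $\gamma_0$ fraction of rejected points.
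\end{theorem}

In the terminology of \cite{BCLV}, $D$ records whether the stabilizer of the point fails some challenge of the subgroup test.

Let $\Sigma_0$ consist of the identity, the generators, their inverses, and all prefixes of words in $K$. For each $x,y,z\in\Sigma_0$ with $xy=z$, introduce new symbols $g,x',y'$ and the relations
\[
xg=x',\qquad gy'=y,\qquad x'y'=z.
\]
Let $\Sigma$ be the set of all symbols. Each relation has the form $st=u$ with three distinct symbols, and every symbol occurs in some relation. Extend $D$ to $2^\Sigma$ by intersecting with $K$. Let $d$ be the normalized Hamming distance on permutations, which is invariant under left and right multiplication. For permutations $\sigma=(\sigma_s)_{s\in\Sigma}$ of $[n]$, put
\[
\bar D(\sigma)=\frac1n\sum_iD(\{s:\sigma_s(i)=i\}),\qquad
\df(\sigma)=\bar D(\sigma)+\sum_{st=u}d(\sigma_s\sigma_t,\sigma_u).
\]

If $\TM$ halts, some $\sigma$ has $\df(\sigma)=0$: use a perfect action and take every $g$ to be the identity. Conversely, let $\df(\sigma)=\epsilon$. Each equation $xy=z$ in $\Sigma_0$ then holds within distance $\epsilon$. So $\sigma_1$ is within $\epsilon$ of the identity, and $\sigma_{x^{-1}}$ is within $2\epsilon$ of $\sigma_x^{-1}$ for each generator $x$. Let $\ell\ge1$ bound the lengths of the words in $K$. For $w\in K$, the permutation $\sigma_w$ is within $3\ell\epsilon$ of the image of $w$ in the action defined by the generators. Hence, if $\TM$ does not halt, every $\sigma$ satisfies
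\begin{equation}\label{eq:gap}
\df(\sigma)\ge\gamma:=\gamma_0/(1+3\ell|K|).
\end{equation}

\subsection{The channel}

Give each relation $st=u$ three {\em slots} $e,e',e''$ of its own, labeled $t,s,u$ respectively. Number the slots $1,\dots,m$, and write $\lambda(e)$ for the label of $e$. For each $s\in\Sigma$, fix a slot $e_s$ with label $s$.

The input is $a=(a^0,a^1,\dots,a^m)$ and $b=(b^1,\dots,b^m)$. The part $a^0$ has $m_0$ bits, and the other parts are single bits. Thus $k_1=m+m_0$ and $k_2=m$. At each letter, the eavesdropper is shown each of the following {\em views} independently.
\begin{itemize}
\item {\em Frequent views.} For each slot $e$, the bit $a^e$ is one view and the bit $b^e$ is another. Each has probability $p_e=1/(e+1)$. For each $s\in\Sigma$, the list $(a^e:\lambda(e)=s)$ is a view of probability $1/2$.
\item {\em Rare views.} For the slots $e,e',e''$ of each relation, there are three views
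\begin{equation}\label{eq:tri}
b^e\oplus b^{e''},\qquad a^e\oplus b^{e'},\qquad a^{e'}\oplus a^{e''},
\end{equation}
each of probability $\theta$. The part $a^0$ is a view of probability $q\le\theta$.
\end{itemize}
The bit $a^e$ appears in some frequent view with probability $r_e=(1+p_e)/2$.

In addition, with independent probability $\eta\le\theta$, she is shown one {\em test}. The test is drawn independently, from a distribution specified below, among the following.
\begin{itemize}
\item {\em Equality tests.} For a slot $e\ne e_s$ with label $s$, the parity $b^e\oplus b^{e_s}$.
\item {\em Fixed-point tests.} For $F\subseteq\Sigma$, the parity $\bigoplus_{s\in\Sigma}a^{e_s}\oplus\bigoplus_{s\in F}b^{e_s}$. It is replaced by the zero parity if any frequent view is shown at this letter.
\end{itemize}

For a coupling $X^n$, let $f(\eta')=\frac1nI(X^n;Z^n)$ when the test probability is $\eta'$ and all other parameters are held fixed. By Lemma~\ref{lem:erasure}, $f$ is concave. It is also non-decreasing.

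Let $R$ be the random set of views shown at one letter. Let $\rk(R)$ be their rank after substituting $b^e=a^e$ for all $e$. Set
\[
\rho=\E\rk(R)=\rho'+qm_0,
\]
where $\rho'<m$ does not depend on $q$ or $m_0$. Write $A^e,B^e$ for the length-$n$ strings in slot $e$.

\subsection{Permutation couplings}

For permutations $\pi=(\pi_e)_{e\in[m]}$ of $[n]$, let $A$ be uniform and $B^e_i=A^e_{\pi_e(i)}$. Write $f_\pi$ for the function $f$ of this coupling. All entropies are now ranks of parities of $A$. Put
\[
\Delta(\pi)=\sum_{\text{relations}}d(\pi_{e'}\pi_e,\pi_{e''}).
\]

{\em Effect of the rare views:} Fix a relation. Over all $n$ letters, the views \eqref{eq:tri} are the edges of a 2-regular graph on the $3n$ bits of $A^e,A^{e'},A^{e''}$. Its components correspond to the cycles of $\pi_{e''}^{-1}\pi_{e'}\pi_e$. The rank of these views is $3n$ minus the number of cycles, and so is at least
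\begin{equation}\label{eq:trirank}
n\big(2+\tfrac12d(\pi_{e'}\pi_e,\pi_{e''})\big).
\end{equation}

If $\Delta(\pi)=0$, all components are triangles. Each view that involves a slot of the relation meets a given triangle at exactly one letter. Here we use that the three labels are distinct. So the parities shown on a triangle have the same law as those shown on these three slots in a single letter with $b^e=a^e$. Ranks add over triangles and over $a^0$. Therefore
\begin{equation}\label{eq:perfect}
\Delta(\pi)=0\quad\Longrightarrow\quad f_\pi(0)=\rho .
\end{equation}

{\em Effect of the tests:} Express the test at letter $i$ as a parity of distinct bits of $A$. Its {\em cost} is the probability that at least one of these bits appears in no frequent view shown at any letter. Let $\cost(\pi)$ be the average cost over $i$ and over the choice of test. We claim that for $\eta'\le\theta$,
\begin{equation}\label{eq:first}
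|f_\pi(\eta')-f_\pi(0)-\eta'\cost(\pi)|\le6m^2\theta\eta' .
\end{equation}

To see this, add the tests one letter at a time. The bits in the slots of letter $i$ occur in at most $2m+1$ letters. Except with probability $(2m+1)(m+1)\theta\le6m^2\theta$, none of these letters shows a view \eqref{eq:tri} or another test. In that event, the bits of letter $i$ have been shown singly or not at all. The test at $i$ then raises the rank exactly when one of its bits has not been shown. This proves \eqref{eq:first}.

{\em Distribution of the tests:} Let $\sigma_s=\pi_{e_s}$. A bit of $A^e$ escapes all frequent views with probability $v_e=(1-p_e)^2/2$. The two bits of an equality test at letter $i$ both escape with probability $2v_ev_{e_s}$ if $\pi_e(i)=\sigma_s(i)$, since they then lie in the same list view. Otherwise they both escape with probability $v_ev_{e_s}$. The cost of this test is therefore a constant plus
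\[
v_ev_{e_s}\mathbf 1\{\pi_e(i)\ne\sigma_s(i)\}.
\]

Next consider a fixed-point test. Condition on the event that no frequent view is shown at letter $i$, and let $w>0$ be its probability. With $e=e_s$, the probability that all bits contributed by the symbol $s$ are shown is
\[
\begin{array}{c|cc}
&\sigma_s(i)=i&\sigma_s(i)\ne i\\ \hline
s\notin F&0&p_e\\
s\in F&1&p_er_e
\end{array}
\]
The entry $1$ arises because $A^e_i\oplus B^e_i$ cancels. These events are independent for different $s$. So the cost is $w(1-\Psi_F)$, where $\Psi_F$ is the product of the entries, viewed as a function of the set $\{s:\sigma_s(i)=i\}$.

The two rows form a basis of $\mathbb R^2$ in which $(1,1)$ has positive coordinates. Hence the $\Psi_F$ form a basis of the functions on $2^\Sigma$ in which the constant $1$ has positive coordinates. We can thus compute positive rationals $\zeta$ and $\nu_F$ with $\sum_F\nu_F\Psi_F=1-\zeta D$.

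Give the equality tests weights $1/(v_ev_{e_s})$ and the fixed-point tests weights $\nu_F/(w\zeta)$, and normalize. Then
\begin{equation}\label{eq:cost}
\cost(\pi)=c_0+c_1\Big[\bar D(\sigma)+\sum_ed(\pi_e,\sigma_{\lambda(e)})\Big]
\ge c_0+c_1\big[\df(\sigma)-\Delta(\pi)\big],
\end{equation}
where the last step is the triangle inequality. The rationals $c_0$ and $c_1>0$ are computable, and they do not depend on $\theta,q,\eta,m_0$.

\subsection{A lower bound for all couplings}

Fix any coupling, and write $\mathsf h=\frac1nH$. Let $\mathsf h(R)$ be the normalized entropy of the views in $R$, taken at all $n$ letters. Define
\[
\kappa=\sum_{e=1}^m\mathsf h(B^e|A^e)=\sum_{e=1}^m\mathsf h(A^e|B^e).
\]
We will find a computable rational $c_2\in(0,1]$, depending only on the frequent views, such that whenever $(m+1)\theta\le c_2/4$,
\begin{equation}\label{eq:lower}
f(0)\ge\E\,\mathsf h(R)\ge\rho+c_2\kappa/2 .
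\end{equation}
The first inequality holds because $f(0)$ is concave in each view probability, while $\E\,\mathsf h(R)$ is affine in each, and the two agree when all these probabilities are $0$ or $1$.

{\em Frequent views:} Let $\mathcal I$ and $\mathcal J$ be the sets of slots for which $a^e$, respectively $b^e$, appears in a frequent view of $R$. These sets are independent. Since $r_e$ and $p_e$ are strictly decreasing, there are independent random initial segments $\mathcal I^*,\mathcal J^*$ of $[m]$ with the same inclusion probabilities. Let $2c_2$ be the smallest of the positive numbers $\Pr\{\mathcal I=\mathcal J=\{e\}\}$ and $\Pr\{\mathcal I^*=\mathcal J^*=[e]\}$, over $e\in[m]$. Put
\[
\iota_e=\tfrac1nI(B^e;B^{[e-1]}|A^e),\qquad
\kappa_e=\mathsf h(B^{[e]}|A^{[e]})=\mathsf h(A^{[e]}|B^{[e]}),\qquad\kappa_0=0.
\]

The chain rule gives $\mathsf h(B^{\mathcal J}|A^{\mathcal I})\ge\sum_{e\in\mathcal J}\mathsf h(B^e|B^{[e-1]},A^{\mathcal I})$. Equality holds when $\mathcal J$ is an initial segment, and the slack is $\iota_e$ when $\mathcal I=\mathcal J=\{e\}$. Apply this to replace $\mathcal J$ by $\mathcal J^*$. Then apply it with $A$ and $B$ exchanged to replace $\mathcal I$ by $\mathcal I^*$. We obtain
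\begin{align*}
\E\,\mathsf h(A^{\mathcal I},B^{\mathcal J})
&\ge\E\,\mathsf h(A^{\mathcal I^*},B^{\mathcal J^*})+2c_2\sum_e\iota_e\\
&\stackrel{(a)}{\ge}\E|\mathcal I^*\cup\mathcal J^*|+2c_2\sum_e(\iota_e+\kappa_e)
\stackrel{(b)}{\ge}\E|\mathcal I\cup\mathcal J|+c_2\kappa .
\end{align*}
Here $(a)$ holds because $\mathsf h(A^{[e]},B^{[e']})\ge\max\{e,e'\}$, with slack $\kappa_e$ when $e=e'$. Step $(b)$ holds because the two unions have the same expected size, and $\mathsf h(B^e|A^e)\le\iota_e+\kappa_{e-1}+\kappa_e$. Thus, given that $R$ contains no rare view, $\mathsf h(R)-\rk(R)$ has mean at least $c_2\kappa$.

{\em Rare views:} For every set $R$ of views,
\begin{equation}\label{eq:anyR}
\mathsf h(R)\ge\rk(R)-\kappa .
\end{equation}
Indeed, adjoin $k_1-\rk(R)$ coordinates of $a$, at all letters, so that the rank becomes full. Then $A^0$ is known. Also, each slot is joined by views \eqref{eq:tri} in $R$ to a slot $e$ for which $A^e$ or $B^e$ is known. Once one of $A^e,B^e$ is known, the other costs $\mathsf h(B^e|A^e)$. Once both are known, a view \eqref{eq:tri} yields one string of the next slot. All of $A$ is recovered in this way, so $k_1\le\mathsf h(R)+k_1-\rk(R)+\kappa$.

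A rare view occurs with probability at most $(m+1)\theta\le c_2/4$. Hence $\E\,\mathsf h(R)-\rho\ge\frac34c_2\kappa-\frac14c_2\kappa$, which proves \eqref{eq:lower}.

\subsection{Choice of parameters and completion of the proof}

Choose a rational $\theta>0$ with $(m+1)\theta\le c_2/4$ and $6m^2\theta\le c_1\gamma/4$. Next choose $m_0$ so that $q_0=(m-\rho')/m_0\le\theta/2$. Finally take a small rational $\eta>0$, and define $q$ by
\begin{equation}\label{eq:tune}
\rho+\eta(c_0+c_1\gamma/4)=m .
\end{equation}
For small $\eta$ we have $q\in[q_0/2,2q_0]$. The constants in $O(\cdot)$ below are computable from the data chosen before $\eta$ and from the absolute constants of Lemma~\ref{lem:rigid}. They do not depend on $\eta$, on $n$, or on the coupling.

{\em If $\TM$ halts:} Take $\sigma$ with $\df(\sigma)=0$, and set $\pi_e=\sigma_{\lambda(e)}$. By \eqref{eq:perfect}, \eqref{eq:first} and \eqref{eq:cost},
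\[
\Lambda\le f_\pi(\eta)\le\rho+\eta(c_0+6m^2\theta)\le m .
\]

{\em If $\TM$ does not halt:} We claim that $\Lambda\ge m+\eta c_1\gamma/4$. If not, by \eqref{eq:tune} some coupling satisfies
\begin{equation}\label{eq:assume}
f(\eta)<\rho+\eta(c_0+c_1\gamma/2).
\end{equation}
By independent repetition, we may take $n$ as large as we wish. Since $f(0)\le f(\eta)$, the bounds \eqref{eq:lower} and \eqref{eq:anyR} give
\begin{equation}\label{eq:near}
\kappa=O(\eta),\qquad f(0)-\E\,\mathsf h(R)=O(\eta),\qquad \mathsf h(R)\le\rk(R)+O(\eta)\ \text{ for every }R.
\end{equation}
The last statement holds because $\mathsf h(R)-\rk(R)+\kappa$ is non-negative with mean $O(\eta)$, and the probability of each $R$ is bounded below.

As a function of the view probabilities, $f(0)-\E\,\mathsf h(R)$ is non-negative and concave in each variable. By \eqref{eq:spread}, applied in each variable in turn, it is $O(\eta)$ for all choices of these probabilities. Give the views $a^e$ and $b^e$ probability $1/2$, and all others probability $0$. For this choice $\E\,\mathsf h(R)\le3/4+\kappa/4$. So $(A^e,B^e)$ satisfies the hypothesis of Lemma~\ref{lem:rigid} with $\delta=O(\eta)$.

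Let $\Pi_e$ be the resulting permutations. Let $G$ consist of all the $\Pi_e$ and all the bits $B^e_i\oplus A^e_{\Pi_e(i)}$. Then $H(G)=O(\eta^c)n$. Given $G$, each parity of $X^n$ equals the corresponding parity in the permutation coupling $\Pi=(\Pi_e)$, plus a known constant. Write $\rk_\Pi$ for rank in that coupling. Since $H(A|G)\ge nk_1-H(G)$, every list $\Lc$ of parities satisfies
\[
\E\rk_\Pi(\Lc)-H(G)\le H(\Lc|G)\le\E\rk_\Pi(\Lc).
\]
Consequently, for any two lists,
\begin{equation}\label{eq:transfer}
H(\Lc'|\Lc)\ge H(\Lc'|\Lc,G)\ge\E\big[\rk_\Pi(\Lc\cup\Lc')-\rk_\Pi(\Lc)\big]-O(\eta^c)n .
\end{equation}

First take $\Lc$ empty, and let $\Lc'$ be the three views \eqref{eq:tri} of one relation at all letters. Their entropy is at most $(2+O(\eta))n$ by \eqref{eq:near}. Comparing with \eqref{eq:trirank} and summing over relations gives $\E\Delta(\Pi)=O(\eta^c)$. By \eqref{eq:gap} and \eqref{eq:cost},
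\[
\E\cost(\Pi)\ge c_0+c_1\gamma-O(\eta^c).
\]

Next let $\Lc$ be the views shown, and let $\Lc'$ be the tests shown when the test probability is $\theta$. Average \eqref{eq:transfer} over the states. Then
\begin{align*}
f(\eta)&\stackrel{(a)}{\ge}f(0)+\frac\eta\theta\big[f(\theta)-f(0)\big]
\stackrel{(b)}{\ge}\rho+\frac\eta\theta\Big(\E\big[f_\Pi(\theta)-f_\Pi(0)\big]-O(\eta^c)\Big)\\
&\stackrel{(c)}{\ge}\rho+\eta\big(c_0+\tfrac34c_1\gamma-O(\eta^c)\big),
\end{align*}
where $(a)$ is concavity, $(b)$ uses \eqref{eq:lower} and \eqref{eq:transfer}, and $(c)$ uses \eqref{eq:first} and the choice of $\theta$. This contradicts \eqref{eq:assume} once $\eta$ is below a computable threshold. Fix such an $\eta$.

Finally, place $L=\lceil4/(\eta c_1\gamma)\rceil$ copies of the channel in parallel. This multiplies $k_1$, $k_2$ and $\Lambda$ by $L$, so the gap becomes at least one. \hfill\IEEEQED

\section{Proofs of Theorems~\ref{thm:mixedA} and~\ref{thm:mixedB}}\label{app:mixed}

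{\em Achievability:} In \eqref{eq:marton}, take $V_0=V_2=V$ and $V_1=(V,X)$ for Theorem~\ref{thm:mixedA}. Then $I(U;Y_1)+I(V;Z|U)\ge I(V;Y_2)\ge R_2$, so the minimum for $i=1$ equals $R_2$. For Theorem~\ref{thm:mixedB}, take $V_0=V_2=U$ and $V_1=(U,V)$. In both cases \eqref{eq:c1} is an equality, and \eqref{eq:c2} follows from the stated conditions.

{\em Common part of the converses:} The less noisy order extends to blocks, also under conditioning on variables that influence the block only through its input \cite{EK}. So \eqref{eq:basic} gives $R_2\le R_1$ and
\begin{equation}\label{eq:flat}
I(W;Z^n)=nR_2+o(n)=I(W;Y_2^n).
\end{equation}
We use the Csisz\'ar sum identity \cite{EK}: for arbitrary random variables and $U_i=(K,Z^{i-1},Y_{i+1}^n)$,
\begin{equation}\label{eq:cs}
I(W;Y^n|K)-I(W;Z^n|K)=\sum_i\big[I(W;Y_i|U_i)-I(W;Z_i|U_i)\big].
\end{equation}
In each case $V_i=(W,U_i)$, and a uniform time index is included in $U$ and $V$. The support lemma \cite{EK} bounds the alphabets of $U$ and $V$. By compactness, it is enough to verify the stated conditions up to arbitrarily small errors.

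{\em Converse for Theorem~\ref{thm:mixedA}:} Only the marginal channels matter, so assume $X\to Y_1\to Z$. Let $U_i=(Z^{i-1},Y_{2,i+1}^n)$. By \eqref{eq:flat} and \eqref{eq:cs}, $I(V;Z|U)-I(V;Y_2|U)\to0$. Also $I(W;Y_2^n)\le\sum_iI(V_i;Y_{2i})$, which bounds $R_2$. Finally,
\begin{align*}
n(R_1-R_2)-o(n)&\le I(X^n;Y_1^n|Z^n)\le\sum_i\big[H(Y_{1i}|Z^n)-H(Y_{1i}|X_i,Z_i)\big]\\
&\stackrel{(a)}{\le}\sum_iI(X_i;Y_{1i}|Z_i,U_i)=n\big[I(X;Y_1|U)-I(X;Z|U)\big],
\end{align*}
where $(a)$ replaces $Z_{i+1}^n$ by the more noisy $Y_{2,i+1}^n$ in the conditioning.

{\em Converse for Theorem~\ref{thm:mixedB}:} Assume that the three outputs are conditionally independent given $X$. Let $S$ have density $1-\alpha$. By hypothesis, $(S,Z_S)$ is less noisy than $Y_2^n$. So \eqref{eq:flat} gives $I(W;Z^n|Z_S,S)=o(n)$.

Fix an integer $L$. Let $K=(W_1,\dots,W_L)$ consist of independent samples from the posterior law of $W$ given $Z^n$, drawn with fresh randomness. Then $I(W;K|Z^n)=0$. The increments $I(W_{l+1};Z^n|W^l)$ are non-increasing by exchangeability, and their sum is at most $n\log|\mathcal Z|$. Hence
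\begin{equation}\label{eq:suff}
I(W;Z^n|K)\le\tfrac nL\log|\mathcal Z| .
\end{equation}
Moreover,
\[
\alpha I(K;Z^n|X^n)\stackrel{(a)}{\le}I(K;Z^n|X^n,Z_S,S)\stackrel{(b)}{\le}I(K;Z^n|Z_S,S)\stackrel{(c)}{\le}L\,I(W;Z^n|Z_S,S)=o(n).
\]
Here $(a)$ follows from Lemma~\ref{lem:erasure} and the independence of the $Z_i$ given $X^n$. Step $(b)$ holds because $K$ is generated from $Z^n$ alone, and $(c)$ because the samples are independent given $Z^n$.

Let $U_i=(K,Z^{i-1},Y_{1,i+1}^n)$. Given $X^n$, the pair $(K,Z^n)$ is independent of $(W,Y_1^n,Y_2^n)$. Therefore
\[
\sum_iI(V_i;Y_{1i},Y_{2i},Z_i|X_i)\le\sum_iI(K;Z_i|X^n,Z^{i-1})=o(n).
\]
By Pinsker's inequality, the single-letter law is within $o(1)$ in total variation of $p(v,x)p(y_1,y_2,z|x)$. The output alphabets are fixed, so passing to this Markov law changes each conditional entropy of an output by $o(1)$.

Let $nE$ be the quantity in \eqref{eq:cs} with $Y=Y_1$, so that $E=I(V;Y_1|U)-I(V;Z|U)$. Up to $o(n)$,
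\begin{align*}
n(R_1-R_2)&\le I(W;Y_1^n,K)-I(W;Z^n,K)=nE,\\
nR_1&\le I(K;Y_1^n)+I(W;Y_1^n|K)\le nI(U;Y_1)+nE+I(W;Z^n|K),\\
nR_2&\le\sum_iI(W,Y_2^{i-1};Y_{2i})\le\sum_iI(W,Z^{i-1};Y_{2i})
\le nI(U;Y_2)+\sum_iI(W;Y_{2i}|K,Z^{i-1}).
\end{align*}
Applying the less noisy order under the Markov law bounds the last sum by $I(W;Z^n|K)+o(n)$. Now use \eqref{eq:suff}, let $n\to\infty$, and then let $L\to\infty$. \hfill\IEEEQED

\end{document}
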